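\documentclass[onecolumn,floatfix,aps]{revtex4}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{hyperref}

\begin{document}
\title{A Fibonacci scheme that tolerates local stochastic noise of strength $1.4\times 10^{-3}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the accuracy threshold for universal quantum computation under adversarial local stochastic noise is at least $1.4\times 10^{-3}$. The best previous bound was $0.67\times 10^{-3}$; as in its proof, finished ancillas are not charged for the time they wait to be accepted and used.
\end{abstract}

\maketitle

Knill's Fibonacci scheme \cite{Knill05} encodes each logical qubit in a concatenated error-detecting code and removes errors by teleporting through encoded Bell pairs. A subblock in which an error is detected is {\em flagged}, and the next level of the decoder treats it as an erasure. A threshold of $1.0\times 10^{-3}$ against adversarial noise was announced for a strictly recursive version of this scheme and later withdrawn \cite{Aliferis07}, because the proof controlled each history of flags but not their sum. Aliferis and Preskill \cite{AP09} then proved $0.67\times 10^{-3}$ for a non-recursive version, and as far as we know this is still the best adversarial bound for any scheme. Larger values have been published for milder noise: $1.04\times 10^{-3}$ for independent faults \cite{AGP08} (see also \cite{Reichardt06}), and $1.25\times 10^{-3}$ \cite{AP09} and $1.32\times 10^{-3}$ \cite{PR12} for depolarizing noise.

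We use the gates and the noise of \cite{AP09}. A {\em location} is a {\sc cnot} on any two qubits, an idle step, a measurement of $X$ or $Z$, or a preparation of $|0\rangle$, $|+\rangle$, $|{+}i\rangle$ or $|T\rangle\propto|0\rangle+e^{i\pi/4}|1\rangle$. Noise is {\em local stochastic} with strength $\varepsilon$ if any $k$ given locations are all faulty with probability at most $\varepsilon^k$. An adversary chooses the joint operation at the faulty locations. Classical processing is perfect and instantaneous, and Pauli corrections are tracked classically. Each ancilla is attempted up to $K$ times, and the first accepted attempt is passed to the next gate, which is the same location whichever attempt supplies it. The qubits of a finished ancilla suffer no faults while they wait to be accepted and used. The schedule of \cite{AP09}, whose output qubits come directly from the lowest level, has no locations for this wait either. All other steps, including idle steps on the data, are noisy.

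Our result is the following. {\em If $\varepsilon\le 1.4\times 10^{-3}$, then every Clifford$+T$ circuit with $N$ locations can be simulated, with error at most $1/N$ in its output distribution, by a noisy circuit with $N\,2^{O((\log\log N)^2)}$ locations.} Weaker noise satisfies the same hypothesis, so we fix $\varepsilon=1.4\times 10^{-3}$ from now on.

The recursive Bell pairs and the teleportation of their subblocks are Knill's, as is the suggestion to decorrelate a pair by entanglement swapping \cite{Knill05}. The basic form of our decoding estimates comes from \cite{AP09}, and the preparation of Bacon--Shor blocks \cite{Bacon06} from cat states comes from \cite{AC07}. The gain has three sources. We start from a distance-4 Bell pair in which a single swap rejects most physical errors. We orient the pairs so that their noisier halves rarely meet. And we omit the two whole-block teleportations which \cite{AP09} uses at every level to make the halves of a pair independent; instead we bound the correlations that remain.

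We first explain how probabilities are estimated. Expanding the faulty operations in Pauli operators, it suffices by linearity to handle every {\em pattern} of Pauli faults on the faulty locations \cite{AGP06,AP09}. A pattern determines all flags, and hence which attempts are accepted. A property of patterns has {\em weight} at most $w$ if there is a family of sets $W$ of locations, its {\em witnesses}, such that $\sum_W\varepsilon^{|W|}\le w$ and every pattern with the property has faults throughout some $W$. The probability that the faulty locations support such a pattern is then at most $w$. Weights add under ``or'', and they multiply under ``and'' when the two properties are witnessed by distinct faults. No flag history is ever fixed, so the difficulty found in \cite{Aliferis07} does not arise.

Postselection fits into this calculus. Suppose that the rejection of an attempt has weight $r<1$, and that some property has weight $w$ for a single attempt. If attempt $k$ is the first to be accepted, then $k-1$ disjoint attempts were rejected. The accepted attempt therefore has the property with weight at most
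\begin{equation}
w(1+r+r^2+\cdots)=Aw\;,\qquad A=\frac{1}{1-r}\;.
\label{eq:select}
\end{equation}
For a property involving several ancillas we sum over the accepted attempt of each, and we pay $A$ once for each ancilla that the witness enters. If all $K$ attempts are rejected, which has weight $r^K$, the computation is aborted.

A level-0 block is a $4\times4$ Bacon--Shor block. Its logical $X$ acts on a row and its logical $Z$ on a column, and an $X$ error matters only through its vector of column parities in $\mathbb{F}_2^4$. To decode a transversal $Z$ measurement we take the majority of the four column parities, and we flag a tie. A level-$(j{+}1)$ block consists of four level-$j$ subblocks in the code $C_4$, with checks $X_1X_2X_3X_4$ and $Z_1Z_2Z_3Z_4$, logical operators $X_1X_2$ and $Z_1Z_3$, and gauge operators $X_1X_3$ and $Z_1Z_2$. Each of the two {\em classes} $\{1,3\}$ and $\{2,4\}$ gives a copy of the logical $Z$. If exactly one class contains a flagged subblock, we return the value given by the other. If neither does and their values agree, we return that value. Otherwise we flag the block. A decoding is {\em wrong} if it is unflagged and incorrect.

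Our constructions are symmetric under the duality that exchanges $X$ with $Z$, controls with targets, rows with columns, subblock 2 with subblock 3, and left with right. We therefore discuss $X$ errors, remembering that either kind of error can cause a rejection. The $X$ part of a {\sc cnot} fault is at most one of three things: an $X$ on the control before the gate, an $X$ on the control after it, or an $X$ on the target. These may be counted as three sources of weight $\varepsilon$, and different sources always use distinct faults.

A {\em $j$-pair} is a logical Bell pair of two level-$j$ blocks, its left and right {\em halves}. We will write its $X$ error as an {\em internal} error on each half, possibly together with a {\em top flip}. The top flip is a logical $X$; it can be placed on either half, and $\lambda_j$ will bound its weight. The left half will have the smaller internal $X$ errors, and we call it {\em light} and the right half {\em heavy}. For $Z$ errors the roles are reversed.

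A decoding has {\em type $m$} if its error is the sum of the internal errors of $m$ halves of distinct $j$-pairs and of faults at three or fewer further locations per qubit. For $m=3$ we allow at most one heavy half, and for $m=1$ only two further locations. Our aim is to find bounds $f_j^{(m)}$ and $\delta_j^{(m)}$ on the weights of such a decoding being flagged and being wrong.

To prepare a 0-pair, we put blocks $E_1,E_3$ in the logical state $|+\rangle$ and blocks $E_2,E_4$ in the logical state $|0\rangle$. We apply the transversal {\sc cnot}s $E_1\to E_2$ and $E_3\to E_4$, and then $E_3\to E_2$. We measure $E_2$ in the $Z$ basis and $E_3$ in the $X$ basis, and accept only if the four column parities of $E_2$ agree and the four row parities of $E_3$ agree. The left half is $E_1$ and the right half is $E_4$.

Each row of a $|+\rangle$ block is a cat state on qubits $(a,b,c,d)$. It is made by preparing $a$ in $|+\rangle$, preparing the others in $|0\rangle$ just before their first gate, and applying $a\to c$ followed by $a\to b$ and $c\to d$. In $E_1$ we take $(a,b,c,d)=(1,2,3,4)$ in two rows and $(2,1,4,3)$ in the other two. In $E_3$ we take $(1,3,2,4)$ and $(3,1,4,2)$ in the same way. The blocks $E_4$ and $E_2$ are their duals. Of the seven locations in a cat, four can flip its phase. Modulo $XXXX$, four can cause the error $X_aX_b$, and the errors $X_a,X_b,X_c,X_d$ can be caused by $1,2,1,2$ locations respectively; no other $X$ errors arise from one fault. The preparations of the qubits $a$ in $E_1$ and $E_4$ cannot cause a rejection. Counting the other locations in the four blocks, the 48 transversal gates and the 32 measurements,
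\begin{equation}
r\le(24+28+28+24+48+32)\,\varepsilon=184\,\varepsilon\;,\qquad A_0=1.347\;.
\end{equation}

Let $u,u'\in\mathbb{F}_2^4$ be the errors on $E_1$ and $E_3$ before their first transversal gate, including the ``before'' sources of that gate. Each has $6+4=10$ single-column sources per column. Each also has 16 two-column sources, on columns $\{1,2\}$ for $u$ and $\{1,3\}$ for $u'$. The error seen on $E_2$ is $u+u'+v$. Here $v$ has 20 sources per column: four from the cat of $E_2$, four from each of the three transversal gates, and four from the measurement. The outputs carry $u$ and $u'$ together with {\em plain} errors, which have 4 sources per column on $E_1$ and 8 on $E_4$.

Acceptance forces $u+u'+v\in\{0,\mathbf{1}\}$, where $\mathbf{1}=1111$, and the second value means that the swap is misread. Modulo $\mathbf{1}$ there are one trivial class of vectors, four classes of single columns, and three classes of column pairs. Separating even from odd numbers of two-column faults, we find that $u$ lies in a given single class, in the pair class of its two-column sources, or in another given pair class with weights at most
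\begin{equation}
\begin{aligned}
s&=\big(10\varepsilon+(10\varepsilon)^3\big)(1+16\varepsilon)\le 0.01432\;,\\
t_*&=16\varepsilon+2(10\varepsilon)^2\le0.0228\;,\\
t&=2(10\varepsilon)^2(1+16\varepsilon)\le 4.01\times10^{-4}\;.
\end{aligned}
\end{equation}
The same holds for $u'$, whose special pair class is a different one. A given vector $v$ has weight at most $z^{|v|}$, with $z=20\varepsilon$.

For each triple consisting of the class of $u$, the class of $u'$ and the vector $v$, we fix representatives $x,x'$ of the two classes with at most two nonzero entries. We choose them so that $x+x'=v$ whenever possible, which it always is if either class is a pair class. We call $x$ and $x'$ the {\em residuals}. The internal error of a half is its residual plus its plain errors, and there is a top flip exactly when $x+x'=v+\mathbf{1}$. For one attempt, let $\sigma$ be the total weight of the triples in which a given residual is a given single column, and let $\tau$ be the total for which it is any pair of columns. Summing over the other class and $v$ gives the first two lines below, and listing the triples with a top flip gives the third:
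\begin{equation}
\begin{aligned}
\sigma&\le s\left[(z+z^3)(1+t_*+2t)+s(1+6z^2+z^4)\right]\le 6.2\times10^{-4}\;,\\
\tau&\le(t_*+2t)\left[2z^2(1+t_*+t)+4s(z+z^3)\right]+(2t_*t+t^2)(1+z^4)\le 9.5\times10^{-5}\;,\\
\lambda_0&=A_0\left(z^4+8sz^3+12s^2z^2+4s^2z^4\right)\le 6.9\times10^{-6}\;.
\end{aligned}
\end{equation}

Apart from its pair residuals, a light half thus has single-column errors of weight $b=4\varepsilon+\sigma$ per column, and a heavy half has $b=8\varepsilon+\sigma$. The further locations in a decoding contribute $g=12\varepsilon$ per column, or $g=8\varepsilon$ for type 1. To bound single-column errors on $k$ given columns, we expand $(g+\sum_i b_i)^k$ and give each term a factor $A_0$ for every half appearing in it. The result is
\begin{equation}
W_k=\sum_{S\subseteq\{1,\dots,m\}}A_0^{|S|}(1-A_0)^{m-|S|}\Big(g+\sum_{i\in S}b_i\Big)^k\;.
\end{equation}
A flag needs two erroneous columns and a wrong decoding needs three. With $q=g+A_0\sum_ib_i$, we may therefore take
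\begin{equation}
f_0^{(m)}=6W_2+mA_0\tau\;,\qquad
\delta_0^{(m)}=4W_3+2q\,mA_0\tau+\binom{m}{2}(A_0\tau)^2\;.
\label{eq:base}
\end{equation}
For type 2 the worst case is two heavy halves, with $W_2\le 2.236\times10^{-3}$ and $W_3\le 9.866\times10^{-5}$. For type 3 it is two light halves and one heavy, with $W_2\le2.347\times10^{-3}$ and $W_3\le1.0776\times10^{-4}$. In all cases $q\le0.0495$. These values give the entries $f_0$ and $\delta_0$ of Table~\ref{tab}.

A $(j{+}1)$-pair is built from twelve $j$-pairs. Two pairs $P,P'$ on positions $(1,2)$ and $(3,4)$ of one block form a logical $|+\rangle$, and we put their left halves at positions 1 and 4. Two pairs $Q,Q'$ on positions $(1,3)$ and $(2,4)$ of a second block form a logical $|0\rangle$, and we put their right halves at positions 1 and 4. We apply a transversal {\sc cnot} from the first block to the second. Subblock $a$ of the first block is then teleported into the left half of a new pair $L_a$, and subblock $a$ of the second block into the right half of a new pair $R_a$. The first block becomes the left half of the $(j{+}1)$-pair. We reject if any of the 16 decodings in these teleportations is flagged.

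At every position, the {\sc cnot} joins one light and one heavy half, and the half of $R_a$ which is measured is light. Each measured qubit is affected by two {\sc cnot}s and one measurement. So the decoding of $X$ errors has type 2 in the teleportation through $L_a$ and type 3 in the teleportation through $R_a$. Consequently
\begin{equation}
A_{j+1}=\Big[1-8\big(f_j^{(2)}+f_j^{(3)}\big)\Big]^{-1}\;.
\label{eq:A}
\end{equation}

An output subblock inherits the internal error of a half of $L_a$ or $R_a$. It may also suffer a logical $X$. This requires either a wrong decoding in its own teleportation or a top flip of one of the two or three pairs entering that decoding. In one attempt, the weight of this event is at most
\begin{equation}
\beta_j^{\ell}=\delta_j^{(2)}+2\lambda_j\ \ \text{(left)}\;,\qquad
\beta_j^{h}=\max\big\{\beta_j^{\ell},\ \delta_j^{(3)}+3\lambda_j\big\}\ \ \text{(right)}\;.
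\end{equation}
Modulo gauge operators, the logical $X$'s on the subblocks of a half reduce to one of three forms. If both classes contain an even number of them, nothing remains. If both contain an odd number, they form a logical $X$ on the half, which we count toward the top flip. Otherwise they reduce to a logical $X$ on a single subblock, which we choose among those actually affected and call the {\em mark} of the half. The internal error of a half consists of its mark, if it has one, and the internal errors of its four subblocks. A mark at position $a$ of the left half is witnessed within $P,P',Q,Q',L_a$ and the operations at position $a$. Its witnesses are therefore disjoint from all the other pairs $L_b$ and from all the pairs $R_b$, and likewise on the right.

Now consider a decoding of type $m$ at level $j{+}1$, and fix the accepted attempts of its $m$ pairs. Leaving the marks aside, each subblock is decoded by a decoding of type $m$ at level $j$. The marks on a given subblock have total weight at most
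\begin{equation}
B_j^{(1)}=\beta_j^{h}\;,\qquad B_j^{(2)}=2\beta_j^{h}\;,\qquad B_j^{(3)}=2\beta_j^{\ell}+\beta_j^{h}\;.
\end{equation}
Since a half has at most one mark, events at different subblocks have disjoint witnesses. The block is flagged only if some subblock is wrong or both classes contain a flagged subblock. It is wrong only if one class contains a wrong subblock and the other contains a subblock that is flagged or wrong. Applying Eq.~(\ref{eq:select}), we may take
\begin{equation}
\begin{aligned}
f_{j+1}^{(m)}&=A_{j+1}^m\left[4\delta_j^{(m)}+4\big(f_j^{(m)}\big)^2\right]+4A_{j+1}B_j^{(m)}\;,\\
\delta_{j+1}^{(m)}&=A_{j+1}^m\left[8f_j^{(m)}\big(\delta_j^{(m)}+B_j^{(m)}\big)+4\big(\delta_j^{(m)}+B_j^{(m)}\big)^2\right]\;.
\end{aligned}
\label{eq:rec}
\end{equation}

It remains to bound the top flip, and this is where the correlation between the halves of a pair enters. Suppose two decodings, of types $m,m'\in\{2,3\}$, involve the two halves of one $j$-pair and otherwise share nothing. The weight of both being wrong is at most $\delta_j^{(m)}\delta_j^{(m')}$ plus an excess due to witnesses that may overlap. Let $\Xi_j$ bound the sum of this excess over the four choices of $(m,m')$.

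If $P$ or $P'$ has a top flip, we place it at one of that pair's two positions. Whenever a decoding of the internal $X$ errors is wrong at one of these positions, we choose such a position. Call position $a$ {\em hit} if one of its two decodings is wrong, if such a top flip is placed there, or if there is a top flip on $L_a$, on $R_a$, or on the pair $Q$ or $Q'$ containing $a$. The $(j{+}1)$-pair can have a top flip only if a position is hit in each class. As the witness for a hit position we use a wrong decoding whenever there is one. Each of $Q,Q'$ lies within one class, and by our placement rule a top flip of $P$ or $P'$ never serves as a witness together with a decoding that involves the same pair. So the two witnesses are disjoint, unless they are wrong decodings at positions $(1,2)$ or at positions $(3,4)$. Hence
\begin{equation}
\lambda_{j+1}=A_{j+1}\left[4\big(\delta_j^{(2)}+\delta_j^{(3)}+4\lambda_j\big)^2+2\,\Xi_j\right]\;.
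\label{eq:lambda}
\end{equation}

At level 0, the witnesses of the two decodings can overlap only if both use the residuals of the shared pair. A decoding that uses a single residual needs two more erroneous columns, of weight at most $f=0.0145$. One that uses a pair residual needs one of the two remaining columns, of weight at most $2q+2A_0\tau<0.1$. We add the case of two single residuals, the case in which the left residual is a pair, and the case in which only the right one is, to obtain
\begin{equation}
\Xi_0=4A_0\left[4\sigma f^2+(0.1)^2\tau+0.1\,f\tau\right]\le 8.7\times10^{-6}\;.
\end{equation}

At level $j{+}1$, the witnesses can overlap only if both use the marks of the shared pair. In that case we keep just the mark on the light half, which has four possible positions. The decoding that contains this mark needs a second flagged or wrong subblock at one of two positions. The other decoding needs, besides its own mark, a flagged or wrong subblock at one of four positions. These three witnesses are disjoint, and they lie in $m+m'-1$ pairs. With $F_j^{(m)}=f_j^{(m)}+\delta_j^{(m)}+B_j^{(m)}$, the sum over $m$ and $m'$ is
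\begin{equation}
\Xi_{j+1}=\frac{32\,\beta_j^{\ell}}{A_{j+1}}\left(A_{j+1}^2F_j^{(2)}+A_{j+1}^3F_j^{(3)}\right)^2\;.
\label{eq:xi}
\end{equation}

\begin{table}[t]
\begin{tabular}{c|c|cc|cc|cc}
\hline\hline
$\;j\;$ & $\;A_j\;$ & $\;10^3f_j^{(2)}\;$ & $\;10^3f_j^{(3)}\;$ & $\;10^6\delta_j^{(2)}\;$ & $\;10^6\delta_j^{(3)}\;$ & $\;10^6\lambda_j\;$ & $\;10^6\,\Xi_j\;$\\
\hline
0 & 1.347 & 13.7 & 14.5 & 420 & 470 & 6.9 & 8.7\\
1 & 1.292 & 9.13 & 12.9 & 270 & 487 & 27 & 39.3\\
2 & 1.214 & 7.60 & 10.6 & 164 & 336 & 100 & 14.9\\
3 & 1.171 & 7.18 & 9.27 & 132 & 251 & 39 & 10.3\\
4 & 1.152 & 4.37 & 5.70 & 71 & 125 & 26 & 4.1\\
5 & 1.088 & 2.20 & 2.77 & 21 & 36 & 9.4 & 0.7\\
\hline\hline
\end{tabular}
\caption{\label{tab}Upper bounds at $\varepsilon=1.4\times10^{-3}$. Each row follows from the printed row above it by Eqs.~(\ref{eq:A})--(\ref{eq:xi}), rounding upward and using the printed $A_j$.}
\end{table}

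The recursion is now closed, and Table~\ref{tab} lists its first five steps. For the later steps, set $\theta_5=1$ and $\theta_{j+1}=\theta_j^{3/2}/2$. We claim that for $j\ge5$ and $m=2,3$,
\begin{equation}
f_j^{(m)}\le3\times10^{-3}\,\theta_j\;,\qquad
\delta_j^{(m)}+3\lambda_j\le7\times10^{-5}\,\theta_j^{3/2}\;,\qquad
\Xi_j\le10^{-6}\,\theta_j^{9/4}\;.
\label{eq:tail}
\end{equation}
This holds at $j=5$. If it holds at level $j$, then $A_{j+1}\le(1-0.048\,\theta_j)^{-1}\le1.051$. Equations~(\ref{eq:rec}), (\ref{eq:lambda}) and (\ref{eq:xi}) then bound the three quantities at level $j{+}1$ by $1.3\times10^{-3}\theta_j^{3/2}$, $1.5\times10^{-5}\theta_j^{9/4}$ and $1.2\times10^{-7}\theta_j^{7/2}$, and these imply Eq.~(\ref{eq:tail}) at level $j{+}1$. All three therefore vanish doubly exponentially in $j$. For type 1, Eq.~(\ref{eq:base}) gives $f_0^{(1)}\le4.2\times10^{-3}$ and $\delta_0^{(1)}\le7.1\times10^{-5}$, and induction on Eq.~(\ref{eq:rec}) shows that we may take
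\begin{equation}
f_j^{(1)}\le f_j^{(2)}/2\;,\qquad \delta_j^{(1)}\le\delta_j^{(2)}/4\;.
\label{eq:one}
\end{equation}

We compute at a level $J\ge5$, holding each logical qubit in one half of a $J$-pair. A logical idle step is a physical idle step followed by teleportation into either half of a new pair. A logical {\sc cnot} acts transversally on a light and a heavy half and is followed by two teleportations, exactly as at one position of the circuit above. Idle steps let us bring the operands into this orientation. The output of a teleportation can be used in the next step, since its Pauli correction is needed only later. Logical measurements are transversal, and $|0\rangle$ or $|+\rangle$ is prepared by measuring one half of a pair. Each of these gadgets involves a bounded number of decodings of type at most 3. Counting every flag and every top flip as a failure, a gadget fails with weight $O(\theta_J)$.

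For universality we must inject $|\psi\rangle=|{+}i\rangle$ or $|T\rangle$ with small enough error. In the left half of a $J$-pair, we measure subblock 2 in the $X$ basis and subblock 3 in the $Z$ basis, and we discard subblock 4. This leaves the logical qubit on subblock 1. The same is done inside subblock 1, and so on, until a level-0 block remains. We encode $|\psi\rangle$ in another level-0 block by applying the dual cat circuit to the first column, with $|\psi\rangle$ as qubit $a$, and then the cat circuit to each row, with its first qubit as $a$. A Bell measurement on the two level-0 blocks teleports $|\psi\rangle$ into the right half of the $J$-pair. We reject if any decoding is flagged.

The measured subblocks of level $i$ give two decodings of type 1. At that level, an error can also come from a mark on subblock 1 or 3 for $X$ errors, or on subblock 1 or 2 for $Z$ errors. The weights of all these events are multiplied by at most $\Pi_i=\prod_{k>i}A_k$. Since $\sum_{j\ge5}\theta_j\le1.72$, we have $\Pi_i\le1.09$ for $i\ge5$, and $\Pi_0,\dots,\Pi_4$ are at most $2.51$, $1.95$, $1.60$, $1.37$ and $1.19$. By Table~\ref{tab} and Eqs.~(\ref{eq:tail}) and (\ref{eq:one}), the rejections and the errors caused by this descent have weights at most
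\begin{equation}
\sum_{i\ge0}\Pi_if_i^{(2)}\le0.086\;,\qquad
2\lambda_J+\sum_{i\ge0}\Pi_i\Big(2\beta_i^{\ell}+2\beta_i^{h}+\tfrac12\delta_i^{(2)}\Big)\le0.016\;.
\end{equation}

The encoder has 31 locations. If none is faulty, the Bell measurement consists of two decodings of type 1, which are flagged with weight at most $\Pi_0f_0^{(2)}\le0.035$ and wrong with weight at most $\Pi_0\delta_0^{(2)}/2\le0.001$. We count a fault at any of eight encoder locations as an error: the preparation of $|\psi\rangle$, the three {\sc cnot}s on the column, and the first {\sc cnot} of each row. A fault at one of the other 23 affects at most two columns and two rows. It can make a decoding wrong only together with a second such fault, or with some other error in the Bell measurement. These other errors have total weight at most $48\varepsilon+\Pi_0A_0(48\varepsilon+8\sigma+2\tau)\le0.32$. By Eq.~(\ref{eq:select}), the injected state is therefore bad with weight at most
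\begin{equation}
\eta=\frac{0.016+0.001+8\varepsilon+\binom{23}{2}\varepsilon^2+23\varepsilon\times0.32}{1-0.086-0.035-31\varepsilon}<0.05\;.
\end{equation}
Different injections use disjoint locations. The selection raises the failure weight of the next gadget only by a constant factor.

We now distill $|{+}i\rangle$ with the 7-qubit code \cite{RHG07}, which completes the Clifford group, and then $|T\rangle$ with the 15-qubit code \cite{BK05}. Assume that no gadget fails. In both protocols a bad input acts on one qubit of the code as a linear combination of $I$ and $Z$, and the acceptance test consists of the parity checks of the Hamming code. An attempt can thus be rejected only if some input is bad. An accepted output can be bad only if the bad inputs contain the support of a Hamming codeword of odd weight. There are 7 or 35 codewords of weight three, and any other such codeword requires at least five bad inputs. In either protocol, one round therefore replaces $\eta\le0.05$ by at most
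\begin{equation}
\frac{35\eta^3+\binom{15}{5}\eta^5}{1-15\eta}\le171\,\eta^3<\frac{\eta}{2}\;,
\end{equation}
and $\eta$ vanishes doubly exponentially in the number of rounds.

Finally, take $J$ and the number of distillation rounds to be suitable multiples of $\log\log N$, and take $K$ to be a suitable multiple of $\log N$. With all attempts laid out, the simulation has $N\,2^{O((\log\log N)^2)}$ locations. The number of gadgets that it might execute, over all choices of accepted attempts supplying their operands, is polynomial in $N$. Every selection has $r\le3/4$. Hence the total weight of an abort, a failed gadget or a bad distilled state can be made smaller than $1/N$. When none of these occurs the simulation is exact, and the result follows.

What limits this bound? The factors $A_j$ are the price of postselecting against an adversary who can force rejections, and they are largest at the first levels, where the pairs are noisiest. Better lowest-level pairs should therefore raise the threshold further. The bound remains well below Knill's numerical estimate of about $10^{-2}$, which concerns depolarizing noise \cite{Knill05}. The convention on waiting ancillas also matters. The output qubits of a $J$-pair wait for one verdict at every level, and we claim no bound for a device in which those waits are as noisy as its gates.

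\end{document}
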